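# A Determinant-Free Proof for PMDS Array Codes With Two and Three Global Parities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partial maximum distance separable (PMDS) array codes correct $r$ erased nodes in every local group together with $s$ further erased nodes. Li, Tang, Hou, Han, Bai, and Zhang constructed such codes for $s=2$ and $s=3$, with small sub-packetization and small repair bandwidth. Their proofs evaluate a determinant for each way of distributing the $s$ further erasures among the groups. This paper gives a shorter proof for the same codes, fields, and repair parameters, in which no determinant occurs. For $s=2$, we count the roots of one polynomial. For $s=3$, we subtract from a hypothetical bad codeword its Frobenius conjugate and apply the case $s=2$. This places the codeword in a subfield, where the third global check splits into local checks. The repair properties and the existence of the coefficients are proved as well.

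## I. Introduction

A distributed storage system should survive many simultaneous failures and repair a single failure cheaply. PMDS codes [2], also called maximally recoverable codes [3], arrange the nodes in $\mu$ groups of size $n$, with $r$ parity checks on each group and $s$ global checks. They correct every erasure pattern that this layout allows, and they repair a single node inside its group. Regenerating codes [4] lower the repair traffic by storing $\ell$ symbols per node and downloading fewer than $\ell$ from each helper.

Holzbaur, Puchinger, Yaakobi, and Wachter-Zeh [5] combined the two ideas, using the codes of Ye and Barg [6] as local codes with $\ell=r^n$. Li, Tang, Hou, Han, Bai, and Zhang [1] used a local code from [7] to reach $\ell=r^{n'}$, where $n'<n$, over smaller fields. Their main results are [1, Theorem 1] for $s=2$ and the harder [1, Theorem 4] for $s=3$. They also gave a code with $r=s=\ell=2$ and small rebuilding access [1, Theorems 2 and 3].

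The closest earlier argument is that of Gopi, Guruswami, and Yekhanin [8] for scalar codes. The multipliers from distinct cosets and the $3$-wise independent multipliers used in [1] follow [8]. So does the method of proof, which reduces each erasure pattern to a determinant built from smaller determinants. A special case of that method appears in [9], and a later use in [10]. Skew polynomials yield scalar PMDS codes for every $s$, often over smaller fields [11], [12]; see also the survey [13]. Those codes have different parity-check matrices, and their analysis does not cover the matrices of [1].

In this paper, we reprove all four theorems of [1] by studying a hypothetical codeword of small support. Table I compares the proofs for $s=3$.

**Table I.** Comparison of proofs for three global parities

| Proof | Algebraic tools | The three further erasures |
|---|---|---|
| [8] (scalar codes) | Two block-determinant identities, Cauchy determinant | Separate computations for $3$, $2+1$, and $1+1+1$ |
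| [1] | The same two identities, Cauchy–Vandermonde determinant | Separate computations for $3$, $2+1$, and $1+1+1$ |
| This paper | Root counting, Frobenius map | One argument, using the case $s=2$ |

The simplification has three parts.

- The auxiliary determinant identities are not needed. The only fact used about the entries is Lemma 2, whose proof takes a few lines.
- Two of the three global checks for $s=3$ already define a PMDS code with $s=2$ over a subfield. Using this, we settle all erasure patterns for $s=3$ together, in two paragraphs.
- The coset argument is made once, in Lemma 4, and serves all three constructions.

The tools themselves are classical. Lemma 2 is a form of the key equation for alternant codes [14, Ch. 12]. Subtracting a conjugate from a normalized solution is Artin's device in Galois theory [15]. The Frobenius map also underlies the Moore-type PMDS constructions [3], [11], [12], where it is built into the parity-check matrix. The passage to sub-stripes is used in [1] and [5]. Our contribution is the resulting proof, in particular the deduction of $s=3$ from $s=2$. None of the codes is new.

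Section II collects the definitions and treats the local code. Sections III and IV handle two and three global parities, respectively, and Section V concludes.

## II. Preliminaries

We write $[a,b)=\{a,\ldots,b-1\}$, and $\mathbf F_q^*$ for the multiplicative group of the finite field $\mathbf F_q$. Throughout, $\mu,r\ge2$ and $n>r$.

### A. MDS and PMDS Array Codes

Each coordinate of an array code, called a *node*, is a vector in $\mathbf F_q^\ell$. The *weight* $\operatorname{wt}$ counts nonzero nodes. An $[n,k,\ell]$ array code is a linear code with $n$ nodes and dimension $k\ell$. It is *MDS* if any $k$ nodes determine the codeword. The *repair bandwidth* and *rebuilding access* of a procedure that restores one node are the numbers of field symbols that it downloads and reads, respectively.

**Definition 1** ([5]). Let $s\le(\mu-1)(n-r)$. A $[\mu n,\mu(n-r)-s,\ell]$ array code, divided into $\mu$ groups of $n$ nodes, is a *$(\mu,n;r,s)$ PMDS array code* if

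- i) its restriction to each group is an $[n,n-r,\ell]$ MDS array code;
- ii) deleting any $r$ nodes from each group leaves a $[\mu(n-r),\mu(n-r)-s,\ell]$ MDS array code.

We assume the bound on $s$ throughout. It is stated in [5] and implicit in [1], since otherwise the dimension of the code is too small for i).

All codes below have a parity-check matrix

$$
\mathcal H=\begin{pmatrix}H&&\\&\ddots&\\&&H\\P_0&\cdots&P_{\mu-1}\end{pmatrix},\tag{1}
$$

with $H$ of size $r\ell\times n\ell$ and each $P_i$ of size $s\ell\times n\ell$. We write a word as $c=(c_0,\ldots,c_{\mu-1})$, where the *block* $c_i$ consists of the nodes of group $i$. The *excess* of $c$ is

$$
\operatorname{ex}(c)=\sum_{i}\max\{\operatorname{wt}(c_i)-r,\,0\}.
$$

**Lemma 1.** The code defined by (1) is a $(\mu,n;r,s)$ PMDS array code provided that

- W1. every nonzero vector in $\ker H$ has weight greater than $r$;
- W2. every nonzero codeword has excess greater than $s$.

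*Proof.* Let $E$ consist of $r$ nodes from each group and $s$ further nodes. A word supported in $E$ has excess at most $s$. By W2, the square submatrix of $\mathcal H$ belonging to $E$ is therefore invertible. So every assignment of the nodes outside $E$ extends to exactly one codeword. This gives the dimension and ii).

Given a group, choose the $s$ further nodes outside it. Then $n-r$ of its nodes can be assigned freely. By W1, any $n-r$ of its nodes determine the others. This gives i). ∎

The next lemma replaces all the determinant computations. Fix distinct *locators* $x_0,\ldots,x_{n-1}\in\mathbf F_q$. For $v\in\mathbf F_q^n$, put

$$
S_t(v)=\sum_j v_jx_j^t,\qquad R_v(z)=\sum_j\frac{v_j}{z-x_j}.
$$

Call $v$ *local* if $S_0(v)=\cdots=S_{r-1}(v)=0$.

**Lemma 2.** Let $v\ne0$ be local, with support $J$.

- (a) Consider $S_r(v)$ and the values $R_v(d)$ at the points $d\in\mathbf F_q$ that are not locators. If $k\ge0$ of these quantities vanish, then $|J|\ge r+1+k$.
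- (b) If $|J|=r+1$, then $R_v(z)=S_r(v)\big/\prod_{j\in J}(z-x_j)$.

*Proof.* The polynomial $N(z)=R_v(z)\prod_{j\in J}(z-x_j)$ is nonzero, because $N(x_j)=v_j\prod_{h\in J\setminus\{j\}}(x_j-x_h)\ne0$ for $j\in J$. As a formal series in $1/z$, we have $R_v(z)=\sum_{t\ge0}S_t(v)z^{-t-1}$, and the terms with $t<r$ vanish. Hence

$$
N(z)=S_r(v)\,z^{|J|-r-1}+\text{terms of lower degree}.
$$

Thus $\deg N\le|J|-r-1$, with strict inequality if $S_r(v)=0$. Every $d$ with $R_v(d)=0$ is a root of $N$, which proves (a). If $|J|=r+1$, then $N$ is the constant $S_r(v)$, which proves (b). ∎

### B. Review of the Local Code in [7]

**Construction 1** ([7]; [1, Construction 1]). Let $1\le n'\le n$ and $\ell=r^{n'}$, and write $\bar j=j\bmod n'$. Index the coordinates of $\mathbf F_q^\ell$ by the tuples $a=(a_0,\ldots,a_{n'-1})\in[0,r)^{n'}$. Choose $\lambda_{j,u}\in\mathbf F_q$, for $j\in[0,n)$ and $u\in[0,r)$, such that

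- R1. $\lambda_{j,u}\ne\lambda_{h,w}$ for all $u,w$ whenever $\bar j\ne\bar h$;
- R2. $\lambda_{j,u}\ne\lambda_{h,u}$ for all $u$ whenever $\bar j=\bar h$ and $j\ne h$;
- R3. $\lambda_{j,0},\ldots,\lambda_{j,r-1}$ are distinct for each $j$.

Let $A_j$ be the diagonal matrix with entry $\lambda_{j,a_{\bar j}}$ in position $a$, and let $H=(A_j^t)_{t\in[0,r),\,j\in[0,n)}$.

In [1], R2 is printed only for $j<n'$. It must be read for all pairs, as above, since otherwise $H$ could have two equal columns.

The following lemma is due to [7] and is quoted in [1]. Its repair procedure goes back to [6]. We include a proof for completeness.

**Lemma 3.**

(a) Write $n=brn'+\rho$ with $0\le\rho<rn'$. Requirements R1–R3 can be met inside any set of $\Phi$ field elements, where

$$
\Phi=r\bigl(bn'+\min\{\rho,n'\}\bigr)=
\begin{cases}
rn'\bigl(\lceil\frac n{rn'}\rceil-1\bigr)+r(n\bmod n'),&0<\rho<n',\\
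rn'\lceil\frac n{rn'}\rceil,&\text{otherwise.}
\end{cases}
$$

(b) Node $j$ of a vector in $\ker H$ can be restored from the other nodes with repair bandwidth and rebuilding access

$$
\gamma_j=\Bigl(1+\frac{(m_j-1)(r-1)}{n-1}\Bigr)\frac{\ell}{r}(n-1),\qquad \Gamma_j=\ell(n-1).\tag{2}
$$

Here $m_j$ is the number of $h\in[0,n)$ with $\bar h=\bar j$. It equals $\lceil n/n'\rceil$ if $\bar j<n\bmod n'$, and $\lfloor n/n'\rfloor$ otherwise.

*Proof.* (a) Split each residue class modulo $n'$ in $[0,n)$ into batches of at most $r$ indices. This can be done with $bn'+\min\{\rho,n'\}$ batches in total. Give each batch its own $r$ elements $y_0,\ldots,y_{r-1}$. If $j$ is the $g$-th index of the batch, set $\lambda_{j,u}=y_{(g+u)\bmod r}$. Different batches share no element, and each batch forms a Latin rectangle, so R1–R3 hold.

(b) Let $f\in\ker H$. Partition the tuples $a$ into $\ell/r$ *lines*, each consisting of $r$ tuples that differ only in position $\bar j$. Adding the parity checks along a line $L$ gives

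$$
\sum_{a\in L}\lambda_{j,a_{\bar j}}^t f_{j,a}=-\sum_{h\ne j}\ \sum_{a\in L}\lambda_{h,a_{\bar h}}^t f_{h,a},\qquad t\in[0,r).
$$

If $\bar h\ne\bar j$, then $\lambda_{h,a_{\bar h}}$ is constant on $L$, so node $h$ sends only $\sum_{a\in L}f_{h,a}$. Each of the other $m_j-1$ helpers sends its $r$ symbols on $L$. The right-hand sides are now known, and by R3 this Vandermonde system determines $f_{j,a}$ for $a\in L$. The total download is $\frac\ell r\bigl(n-m_j+r(m_j-1)\bigr)=\gamma_j$, and every helper reads all $\ell$ of its symbols. ∎

### C. Reduction to Sub-stripes

Keeping only coordinate $a$ of each node gives a scalar word, called *sub-stripe* $a$. We attach to it the locators $x_j=\lambda_{j,a_{\bar j}}$, which are distinct by R1 and R2. Suppose that a block has sub-stripe $v$ and that $d$ differs from all $\lambda_{j,u}$. Applied to this block, the block rows

$$
(A_0^t,\ldots,A_{n-1}^t)\qquad\text{and}\qquad\bigl((A_0-dI)^{-1},\ldots,(A_{n-1}-dI)^{-1}\bigr)
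$$

give $S_t(v)$ and $-R_v(d)$, respectively, in coordinate $a$. Checks built from such rows thus act on each sub-stripe separately.

A nonzero word has a nonzero sub-stripe, and passing to it increases neither weight nor excess. Hence Construction 1 satisfies W1, by Lemma 2(a) with $k=0$. For the codes built on it, it remains only to verify W2 on each sub-stripe.

## III. PMDS Array Codes With Two Global Parities

We first prove the scalar statement that all three constructions share. It is essentially the two-parity result of [8].

**Lemma 4.** Let $G$ be a subgroup of $\mathbf F_q^*$, and let $\delta_0,\ldots,\delta_{\mu-1}\in\mathbf F_q^*$ lie in distinct cosets of $G$. Let $d\in\mathbf F_q$ satisfy $x_j-d\in G$ for all $j$. If a nonzero word $c\in(\mathbf F_q^n)^\mu$ has local blocks and satisfies

$$
\sum_iS_r(c_i)=0,\qquad\sum_i\delta_iR_{c_i}(d)=0,\tag{3}
$$

then $\operatorname{ex}(c)\ge3$.

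*Proof.* Suppose that $\operatorname{ex}(c)\le2$. By Lemma 2(a), each nonzero block contributes at least $1$ to the excess. A lone nonzero block would contribute at least $3$, by (3) and the same lemma. So there are exactly two nonzero blocks $c_i$ and $c_k$, and their supports $J$ and $T$ have size $r+1$.

The first equation of (3) gives $S_r(c_k)=-S_r(c_i)$, which is nonzero by Lemma 2(a). By Lemma 2(b), the second equation becomes

$$
\frac{\delta_i}{\delta_k}=\frac{\prod_{j\in J}(x_j-d)}{\prod_{j\in T}(x_j-d)}\in G,
$$

contrary to the choice of the $\delta_i$. ∎

### A. The $(\mu,n;r,s=2)$ PMDS Array Code

**Construction 2** ([1, Construction 2]). In (1), take $H$ from Construction 1 with nonzero $\lambda_{j,u}$, and

$$
P_i=\begin{pmatrix}A_0^r&\cdots&A_{n-1}^r\\ \delta_iA_0^{-1}&\cdots&\delta_iA_{n-1}^{-1}\end{pmatrix}.
$$

The multipliers $\delta_i$ of this section are called $\theta_i$ in [1].

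**Theorem 1** ([1, Theorem 1]). Let $G$ be a subgroup of $\mathbf F_q^*$ with at least $\Phi$ elements and at least $\mu$ cosets, so that $q>\mu\Phi$. Choose the $\lambda_{j,u}$ in $G$ subject to R1–R3, and the $\delta_i$ in distinct cosets of $G$. Then Construction 2 is a $(\mu,n;r,2)$ PMDS array code, and node $j$ of each group has the repair parameters (2).

*Proof.* Lemma 3 supplies the $\lambda_{j,u}$ and the repair parameters. Each sub-stripe of a codeword has local blocks and satisfies (3) with $d=0$. So Lemma 4 gives W2, and Lemma 1 applies. ∎

### B. The $(\mu,n;r=2,s=2)$ PMDS Array Code With Small Rebuilding Access

This subsection is not needed for Section IV.

**Construction 3** ([1, Construction 3]). Let $r=\ell=2$, and let $x_0,\ldots,x_{n-1}\in\mathbf F_q^*$ be distinct. Put $\epsilon_j=1$ for even $j$ and $\epsilon_j=0$ for odd $j$. In (1), the $j$-th block columns of $H$ and $P_i$ are, respectively,

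$$
\begin{pmatrix}I\\B_j\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}x_j^2I\\ \delta_ix_j^{-1}I\end{pmatrix},\qquad\text{where }B_j=\begin{pmatrix}x_j&\epsilon_j\\0&x_j\end{pmatrix}.
$$

**Theorem 2** ([1, Theorems 2 and 3]). Let $G$ be a subgroup of $\mathbf F_q^*$ with at least $n$ elements and at least $\mu$ cosets. Choose the $x_j$ in $G$ and the $\delta_i$ in distinct cosets. Then Construction 3 is a $(\mu,n;2,2)$ PMDS array code. The repair bandwidth and rebuilding access of node $j$ both equal $n-2+\lceil n/2\rceil$ for even $j$, and $n-2+\lfloor n/2\rfloor$ for odd $j$. For even $n$, both values are $3n/2-2$.

*Proof.* Write node $j$ of group $i$ as $(u_{i,j},v_{i,j})^\top$. The checks of $H$ say that $v_i$ is local and that

$$
\sum_hu_{i,h}=0,\qquad\sum_hx_hu_{i,h}+\sum_{h\text{ even}}v_{i,h}=0.\tag{4}
$$

In particular, $u_i$ is local whenever $v_i=0$. Applying Lemma 2(a) to $v_i$, or to $u_i$ if $v_i=0$, gives W1. The global checks say that $u$ and $v$ each satisfy (3) with $d=0$. Applying Lemma 4 to $v$, or to $u$ if $v=0$, gives W2. So Lemma 1 applies.

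To repair node $j$, read $u_{i,h}$ for all $h\ne j$. Then (4) yields $u_{i,j}$ and $\sum_{h\text{ even}}v_{i,h}$, and the negative of this sum is $\sum_{h\text{ odd}}v_{i,h}$. Reading $v_{i,h}$ for the other $h\equiv j\pmod 2$ now yields $v_{i,j}$. Exactly the symbols read are downloaded, and their number is as stated. ∎

**Remark 1.** For odd $j$, the proof in [1] adds two checks where the procedure above subtracts them. In odd characteristic, subtraction is needed to cancel the unwanted symbols.

## IV. The $(\mu,n;r,s=3)$ PMDS Array Code

**Construction 4** ([1, Construction 4]). Let $d_0\ne d_1$ differ from all $\lambda_{j,u}$. In (1), take $H$ from Construction 1 and

$$
P_i=\begin{pmatrix}
A_0^r&\cdots&A_{n-1}^r\\
\theta_i(A_0-d_0I)^{-1}&\cdots&\theta_i(A_{n-1}-d_0I)^{-1}\\
\delta_i(A_0-d_1I)^{-1}&\cdots&\delta_i(A_{n-1}-d_1I)^{-1}
\end{pmatrix}.
$$

The inverses in the last two rows are the matrices $A'_j$ and $A''_j$ of [1].

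**Theorem 3** ([1, Theorem 4]). Assume the following.

- C1. $q=q_0^3$ for a prime power $q_0>\mu(\Phi+1)$, and $G$ is a subgroup of $\mathbf F_{q_0}^*$ with at least $\Phi+1$ elements and at least $\mu$ cosets.
- C2. $d_0,d_1\in\mathbf F_{q_0}$ are distinct, and the $\lambda_{j,u}$ satisfy R1–R3 and lie in $\Omega\setminus\{d_0\}$, where $\Omega=\{\lambda:(\lambda-d_1)^{-1}\in G\}=d_1+G$.
- C3. Any three or fewer of $\theta_0,\ldots,\theta_{\mu-1}\in\mathbf F_q$ are linearly independent over $\mathbf F_{q_0}$.
- C4. $\delta_0,\ldots,\delta_{\mu-1}\in\mathbf F_{q_0}^*$ lie in distinct cosets of $G$.

Then Construction 4 is a $(\mu,n;r,3)$ PMDS array code over $\mathbf F_q$ with $\ell=r^{n'}$, and node $j$ of each group has the repair parameters (2). Moreover, C2–C4 can be met whenever C1 holds.

*Proof.* Lemma 3(b) gives the repair parameters. By Lemma 1 and Section II-C, the PMDS property follows once we exclude a nonzero scalar word $c$ with local blocks and $\operatorname{ex}(c)\le3$ that satisfies both (3) with $d=d_1$ and

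$$
\sum_i\theta_iR_{c_i}(d_0)=0.\tag{5}
$$

Suppose that such a word exists, and scale it so that one entry equals $1$.

*The word $c$ lies over $\mathbf F_{q_0}$.* Let $c'=c-c^{(q_0)}$, where $c^{(q_0)}$ is obtained by raising every entry to the power $q_0$. The local checks and (3) have coefficients in $\mathbf F_{q_0}$, so they hold for $c^{(q_0)}$ and hence for $c'$. The word $c'$ vanishes wherever $c$ does, and also at the chosen entry $1$. That entry lies in a block of $c$ of weight greater than $r$, by Lemma 2(a). Thus $\operatorname{ex}(c')\le\operatorname{ex}(c)-1\le2$. By C2 and C4, Lemma 4 applies with $G$ regarded as a subgroup of $\mathbf F_q^*$, and it gives $c'=0$. So every entry of $c$ is in $\mathbf F_{q_0}$.

*The check (5) splits.* Every $R_{c_i}(d_0)$ now lies in $\mathbf F_{q_0}$. At most three blocks are nonzero, since each contributes to the excess. Hence C3 and (5) force $R_{c_i}(d_0)=0$ for every $i$. By Lemma 2(a), each nonzero block then contributes at least $2$ to the excess, so there is only one, say $c_i$. Now (3) gives $S_r(c_i)=R_{c_i}(d_1)=0$ as well. Lemma 2(a) with $k=3$ yields $\operatorname{ex}(c)\ge4$, a contradiction.

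Finally, assume only C1. For any distinct $d_0,d_1\in\mathbf F_{q_0}$, the set $\Omega\setminus\{d_0\}$ has at least $\Phi$ elements, so Lemma 3(a) gives C2. Coset representatives give C4. For C3, as in [8], identify $\mathbf F_q$ with $\mathbf F_{q_0}^3$ and take the Vandermonde vectors $\theta_i=(1,\xi_i,\xi_i^2)$, with distinct $\xi_i\in\mathbf F_{q_0}$. ∎

**Remark 2.** In [1], the $\lambda_{j,u}$ are also required to be nonzero. The proof above does not need this, and the choice $d_1=0$ ensures it. The extension degree and the size bounds in C1 are used only in the last paragraph, to show that the coefficients exist.

## V. Conclusion

We proved the theorems of [1] for the original parity-check matrices, field sizes, and repair parameters, without evaluating a determinant. A root count controls each local group, and one coset comparison settles two global parities. The case of three follows from the case of two: a codeword of excess at most three would be proportional to one over the subfield, where the third global check holds in each group separately.
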